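\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\di}{\operatorname{div}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lo}{L^{\frac n2,1}}
\allowdisplaybreaks

\title[The local Faber-Krahn inequality at all scales]{The Local Faber-Krahn Inequality at All Scales\\ and the Size of its Best Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve the Dirichlet problem for $\di(A\nabla u)+Vu=0$ on a bounded domain $\Omega\subset\R^n$, where $n\ge3$ and $I\le A\le\Lambda I$. Let $T$ be the median exit time of the associated diffusion, started at a positive global maximum of $u$. We show that for every $r>0$ some ball $B$ of radius $r$ satisfies
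$$\|V^+\|_{\Lo(\Omega\cap B)}\ge\frac{|B|^{2/n}\log 2}{T+\frac{r^2}{n-2}\left(12+\log^+(n\Lambda^3T/r^2)\right)}.$$
Lierl and Steinerberger had obtained a non-explicit lower bound for $r=T^{1/2}$. The number $\log2$ is optimal, and so is the logarithmic dependence on $\Lambda$. In particular, the best constant in their inequality is $1/(n+\log\Lambda)$ up to universal factors, and it equals $(2\pi e\log2+o(1))/n$ when $n\to\infty$ and $\log\Lambda=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Faber-Krahn inequalities.}
The Faber-Krahn inequality bounds the first Dirichlet eigenvalue of a domain $\Omega\subset\R^n$ from below by a multiple of $|\Omega|^{-2/n}$. A potential can take the place of the eigenvalue. De Carli, Edward, Hudson \& Leckband \cite{dehl} showed that if $\Delta u+Vu=0$ has a nonzero solution vanishing on $\partial\Omega$, then
$$|\Omega|^{\frac2n-\frac1p}\,\|V^+\|_{L^p(\Omega)}\ge c_{n,p}>0\qquad(n\ge3,\ p\ge n/2).$$
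Such bounds involve the whole domain. Lieb \cite{lieb} proved a local one: the first eigenvalue can be small only if $\Omega$ fills most of some large ball.

\subsection{Location of the maximum.}
Georgiev \& Mukherjee \cite{gm} showed that Lieb's ball can be centered at a maximum of the eigenfunction, and Rachh \& Steinerberger \cite{rs} treated bounded potentials. For unbounded potentials there is the following result \cite{ls}. Here $A$ has ellipticity constants $\lambda,\Lambda$, and $T(x_0)$ is the time by which the diffusion started at $x_0$ has left $\Omega$ with probability $1/2$.

\begin{thm}[Lierl \& Steinerberger]
Let $n\ge3$ and let $u\not\equiv0$ solve $\di(A\nabla u)+Vu=0$ with zero boundary values on a bounded domain $\Omega$. If $|u|$ is maximal at $x_0$, then $\|V^+\|_{\Lo(\Omega\cap B)}\ge c_{n,\lambda,\Lambda}>0$ for some ball $B$ of radius $T(x_0)^{1/2}$.
\end{thm}

Biswas \& Lierl \cite{bl} extended this to metric measure spaces, and Steinerberger \cite{abp} applied the method to endpoint maximum principles. The location of maxima has also been studied for nonlocal operators \cite{biswas,blor}, and for nodal domains and superlevel sets of eigenfunctions \cite{charron,cm,muk}. The proofs in \cite{ls,bl} sum a pointwise majorant of the heat kernel over a covering by balls and do not track the constant. As far as we know, the size of the best $c_{n,\lambda,\Lambda}$ has not been determined in any regime.

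\subsection{Some motivation.}
The following heuristic explains our result. Suppose that on each ball of radius $r$ the potential has no larger norm than the constant function $N$. Half of the paths from $x_0$ are lost by time $T$, so the Feynman-Kac weight $\exp\int_0^TV(X_s)\,ds$ has to supply a factor of $2$. The constant potential contributes $NT$ to the exponent. A spike at $x_0$ with the same norm contributes about $Nr^2/(n\lambda)$, which is much less if $r$ is small or $n$ is large. This suggests $NT\ge\log2$, up to a small error.

The danger is that the diffusion may visit many spikes, one in each ball, by traveling along thin, highly conducting wires. We will see that this can happen, and that it gains exactly a factor of order $\log(\Lambda/\lambda)$ over a single spike.

\section{Main results}

\subsection{Setup.}
Throughout, $n\ge3$ and $\Omega\subset\R^n$ is a bounded domain. The matrix $A$ is measurable and symmetric, with $\lambda I\le A\le\Lambda I$ on $\R^n$. We write $L=\di(A\nabla\,\cdot\,)$ and $\cE(f,g)=\int\langle A\nabla f,\nabla g\rangle$. The semigroup, heat kernel and diffusion generated by $L$ on $\R^n$ are $P_t$, $p_t$ and $X_t$. The exit time from an open set $D$ is $\tau_D$, and
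$$T(x)=\inf\left\{t>0:\P_x(\tau_\Omega\le t)\ge1/2\right\}.$$
We consider weak solutions $u\in W^{1,2}_0(\Omega)\cap C(\Omega)$ of
\begin{equation}\label{eq:main}
Lu+Vu=0\quad\text{in }\Omega,\qquad u(x_0)=\max_\Omega u>0,
\end{equation}
with $V\in L^1_{\rm loc}(\Omega)$. Up to a change of sign, this covers a maximum of $|u|$. We normalize the Lorentz norm by
$$\|f\|_{\Lo(E)}=\int_0^\infty\left|\{x\in E:|f(x)|>s\}\right|^{2/n}ds.$$
It dominates the $L^{n/2}$ norm and agrees with it on indicator functions. We assume $V^+\in\Lo(\Omega)$, since Theorem \ref{thm:1} is trivial otherwise.

The volume $\omega_n$ of the unit ball satisfies $\omega_n^{2/n}\le2\pi e/n$, with asymptotic equality as $n\to\infty$. The constants $c,C$ and those implicit in $\lesssim$ and $\sim$ are universal. In particular, they do not depend on $n$.

\subsection{Main result.}

\begin{theorem}\label{thm:1}
Let $u$ satisfy \eqref{eq:main} and let $T=T(x_0)$. For every $r>0$ there is a ball $B$ of radius $r$ such that
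$$\|V^+\|_{\Lo(\Omega\cap B)}\ \ge\ \frac{|B|^{2/n}\,\log2}{T+\dfrac{r^2}{(n-2)\lambda}\left(12+\log^+\dfrac{n\Lambda^3T}{\lambda^2r^2}\right)}.$$
\end{theorem}

\begin{rem} We compare this with the earlier bounds.
\begin{enumerate}
\item The choice $r=T^{1/2}$ gives the theorem of Lierl \& Steinerberger with an explicit constant.
\item For $r=\theta T^{1/2}$ and $\theta\to0$ the bound has order $\theta^2$. Covering the ball of \cite{ls} by smaller balls gives only order $\theta^n$.
\item Letting $r\to0$ gives $T\|V^+\|_{L^\infty}\ge\log2$. This is the Feynman-Kac estimate underlying \cite{rs}, recovered without loss.
\end{enumerate}
\end{rem}

\subsection{The best constant.}
Dividing the equation by $\lambda$, we now take $\lambda=1$. Let $c_*(n,\Lambda,\theta)$ be the infimum of
$$\max\left\{\|V^+\|_{\Lo(\Omega\cap B)}:B\text{ is a ball of radius }\theta\,T(x_0)^{1/2}\right\}$$
over all $A,\Omega,V,u,x_0$ as above with $I\le A\le\Lambda I$. Thus $c_*(n,\Lambda,1)$ is the best constant $c_{n,1,\Lambda}$ in the theorem of \cite{ls}.

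\begin{theorem}\label{thm:2}
Let $n\ge3$, $\Lambda\ge1$ and $0<\theta\le1$. Then
\begin{equation}\label{eq:two}
\left(1+\frac{\theta^2}{n-2}\Big(12+\log\frac{n\Lambda^3}{\theta^2}\Big)\right)^{-1}\le\frac{c_*(n,\Lambda,\theta)}{\omega_n^{2/n}\theta^2\log2}\le1
\end{equation}
and, with universal implicit constants,
\begin{equation}\label{eq:order}
c_*(n,\Lambda,\theta)\sim\frac1{n\theta^{-2}+\log\Lambda}.
\end{equation}
\end{theorem}

So for $r\le T^{1/2}$, Theorem \ref{thm:1} is sharp up to a universal factor in the dimension, the scale and the ellipticity simultaneously. It is sharp up to a factor $1+o(1)$ whenever $\theta^2\log(2\Lambda)/n\to0$. In particular,
$$c_*(n,\Lambda,1)=\frac{2\pi e\log2+o(1)}{n}\qquad\text{if }n\to\infty\text{ and }\log\Lambda=o(n).$$
We do not determine the exact value of $c_*$ for fixed parameters.

\subsection{Location of the ball.}
The proof gives two further pieces of information. Only the part of $V$ near $x_0$ matters, and the Lorentz norm is needed only on the ball centered at $x_0$. On all other balls the smaller $L^{n/2}$ norm suffices.

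\begin{theorem}\label{thm:3}
Let $u$ satisfy \eqref{eq:main}, let $D\ni x_0$ be open, and let $r,t,\ell>0$. Suppose that $\P_{x_0}(\tau_\Omega>\min(t,\tau_D))\le e^{-\ell}$. Put $W=V^+1_{\Omega\cap D}$ and
$$N=\sup_{z\in\R^n}\left(\frac1{|B(z,r)|}\int_{B(z,r)}W^{n/2}\right)^{2/n}.$$
Then
$$\ell\le Nt+\frac{Nr^2}{(n-2)\lambda}\left(6+\frac{3\ell}2+\log^+\frac{n\Lambda^3t}{\lambda^2r^2}\right)+\frac{(1+\ell)\,n}{2\pi(n-2)\lambda}\,\|W\|_{\Lo(B(x_0,r))}.$$
\end{theorem}

By \eqref{eq:exit} below, the hypothesis holds for $t=T(x_0)$ and $D=B(x_0,R)$ with
$$e^{-\ell}=\tfrac12+2(8\Lambda/\lambda)^{n/2}e^{-R^2/(64\Lambda t)},$$
provided this number is less than $1$. Hence the ball in Theorem \ref{thm:1} can be required to meet $B(x_0,KT^{1/2})$, at the cost of lowering $\log2$ by an amount that decays like a Gaussian in $K$.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:3}}

As in \cite{gm,rs,ls}, we start from the Feynman-Kac formula at the maximum. We then depart from \cite{ls}, which uses the Cauchy-Schwarz inequality and Khasminskii's lemma. We subtract the constant $N$ from the potential and show that the remainder has an exponential moment of high order. This permits H\"older's inequality with an exponent close to $1$ on the survival probability.

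Both theorems are invariant under dilations and under $(A,V,t)\mapsto(A/\lambda,V/\lambda,\lambda t)$. We therefore assume
$$\lambda=1,\qquad r=1,\qquad x_0=0,\qquad u(0)=1.$$
We use the notation of Theorem \ref{thm:3}, except that $N$ may be any positive upper bound for the supremum.

\subsection{A lower bound from the maximum.}
Let $F=\{\tau_\Omega>\min(t,\tau_D)\}$.

\begin{lemma}\label{lem:fk}
Let $0<t_1\le t$ and $H_s=\exp\int_{t_1}^{\max(t_1,s)}W(X_{s'})\,ds'$. If $\E_0H_t<\infty$, then
$$1\le\E_0\int_0^{t_1}W(X_s)\,ds+\E_0\left[1_FH_t\right].$$
\end{lemma}

\begin{proof}
Test \eqref{eq:main} with $\varphi\min(1,ku^+)$, where $0\le\varphi\in C_c^\infty(\Omega)$, and let $k\to\infty$. This gives $\cE(u^+,\varphi)\le\int V^+u^+\varphi$. Since $V^+u^+\in L^{2n/(n+2)}$, the inequality extends to all nonnegative $\varphi\in W_0^{1,2}(\Omega)$. Take for $\varphi$ the Dirichlet heat kernel $p_s^\Omega(x,\cdot)$ and integrate in $s$. As $u$ is continuous, we obtain
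$$u^+(x)\le P^\Omega_su^+(x)+\int_0^sP^\Omega_{s'}(V^+u^+)(x)\,ds'\qquad(x\in\Omega,\ s>0).$$
The integral is finite by \eqref{eq:green} below.

Put $Y_s=u^+(X_s)1_{\{s<\tau_\Omega\}}\in[0,1]$. By the Markov property, $M_s=Y_s+\int_0^sV^+(X_{s'})Y_{s'}\,ds'$ is a right-continuous submartingale. For $s\le\tau_D$ the product rule gives
$$Y_sH_s+\int_0^{\min(s,t_1)}W(X_{s'})Y_{s'}\,ds'=1+\int_0^sH\,dM.$$
Stopped at $\min(t,\tau_D)$, this is a local submartingale dominated by the integrable variable $H_t+\int_0^{t_1}W(X_s)\,ds$. Its final expectation is therefore at least $1$. It remains to note that $Y_{\min(t,\tau_D)}\le1_F$.
\end{proof}

\subsection{A form bound.}
Set
$$\varepsilon=\frac{4N}{n(n-2)}.$$

\begin{lemma}\label{lem:form}
For all $\psi\in W^{1,2}(\R^n)$ we have $\int(W-N)\psi^2\le\varepsilon\int|\nabla\psi|^2$.
\end{lemma}

\begin{proof}
The sharp Sobolev inequality on the unit sphere $\mathbb S^n$ with its uniform probability measure \cite{aubin,beckner} states that
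\begin{equation}\label{eq:sob}
\|\psi\|_{2n/(n-2)}^2\le\|\psi\|_2^2+\frac4{n(n-2)}\|\nabla\psi\|_2^2.
\end{equation}
We transfer it to the unit ball by the standard device of a measure-preserving contraction. For $0\le\vartheta\le\pi/2$ let
$$\mathcal I(\vartheta)=\int_0^\vartheta\sin^{n-1}s\,ds=\sin^n\vartheta\int_0^1\frac{s^{n-1}\,ds}{\sqrt{1-s^2\sin^2\vartheta}}.$$
The second expression shows that
\begin{equation}\label{eq:cap}
n^{-1}\sin^n\vartheta\le\mathcal I(\vartheta)\le\mathcal I(\pi/2)\sin^n\vartheta.
\end{equation}
Define $\rho(\vartheta)^n=\mathcal I(\vartheta)/\mathcal I(\pi/2)$, and send $(\xi\sin\vartheta,\pm\cos\vartheta)\in\mathbb S^n$, with $|\xi|=1$, to $\rho(\vartheta)\xi$. This map carries the uniform probability measure of the sphere to that of the ball. It stretches lengths by the factors $\rho/\sin\vartheta$ and $\rho'=\rho\sin^{n-1}\vartheta/(n\mathcal I)$, and both are at most $1$ by \eqref{eq:cap}. Hence \eqref{eq:sob} holds on every unit ball with normalized Lebesgue measure. By H\"older's inequality,
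$$\int_{B(z,1)}W\psi^2\le\int_{B(z,1)}\left(N\psi^2+\varepsilon|\nabla\psi|^2\right).$$
Now integrate over all centers $z$, as in Lieb's argument \cite{lieb}.
\end{proof}

\subsection{A heat kernel estimate.}
The next lemma is an instance of Davies' method \cite{davies}, which builds on Gross \cite{gross}. We give the computation because we need its constants.

\begin{lemma}\label{lem:heat}
For all $t>0$, $\alpha\ge0$ and $x,y\in\R^n$,
$$\big\|e^{\alpha|\cdot-x|}p_t(x,\cdot)\big\|_2\le(4\pi t)^{-n/4}e^{2\Lambda\alpha^2t},\qquad p_t(x,y)\le(2\pi t)^{-n/2}e^{-|x-y|^2/(8\Lambda t)}.$$
\end{lemma}

\begin{proof}
Let $\phi$ be bounded with $|\nabla\phi|\le\alpha$, let $0\le f_0\in C_c^\infty$, and put $f_s=e^\phi P_s(e^{-\phi}f_0)$. For $q\ge2$, expanding the form and applying Young's inequality to the cross term gives
$$\int f_s^{q-1}\partial_sf_s=-\cE(e^{-\phi}f_s,e^\phi f_s^{q-1})\le-\frac2q\int|\nabla f_s^{q/2}|^2+\frac q2\Lambda\alpha^2\int f_s^q.$$
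Let $q=q(s)=2(1-s/t)^{-1/2}$ and $g=f_s^{q/2}/\|f_s^{q/2}\|_2$. Then
$$\frac d{ds}\log\|f_s\|_{q}\le\frac{q'}{q^2}\int g^2\log g^2-\frac2q\int|\nabla g|^2+\frac q2\Lambda\alpha^2.$$
The logarithmic Sobolev inequality \cite[Theorem 8.14]{ll} says that $\int g^2\log g^2\le a\int|\nabla g|^2-\frac n2\log(\pi e^2a)$ for every $a>0$. With $a=2q/q'=4(t-s)$ we get
$$\frac d{ds}\log\|f_s\|_{q}\le-\frac{nq'}{2q^2}\log\big(4\pi e^2(t-s)\big)+\frac q2\Lambda\alpha^2.$$
The right side has integral $-\frac n4\log(4\pi t)+2\Lambda\alpha^2t$ over $(0,t)$. This bounds $\log(\|f_t\|_\infty/\|f_0\|_2)$. The first claim follows by duality, with $\phi=-\alpha\min(|\cdot-x|,k)$ and $k\to\infty$. The semigroup property then gives $e^{\alpha|x-y|}p_t(x,y)\le(2\pi t)^{-n/2}e^{2\Lambda\alpha^2t}$, and we choose $\alpha=|x-y|/(4\Lambda t)$.
\end{proof}

We record two consequences. First, $P_s1_E\le\min(1,|E|(2\pi s)^{-n/2})$. Integrating in $s$, and then over the level sets of a function $f\ge0$, gives
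\begin{equation}\label{eq:green}
\int_0^\infty P_sf\,ds\le\frac n{2\pi(n-2)}\|f\|_{\Lo(\R^n)}.
\end{equation}
Second, $\P_x(|X_s-x|\ge R/2)\le(8\Lambda)^{n/2}e^{-R^2/(64\Lambda s)}$. If a path leaves $B(x,R)$ by time $t$, then $X_t$ is at distance at least $R/2$ from either $x$ or the exit point. The strong Markov property yields
\begin{equation}\label{eq:exit}
\P_x(\tau_{B(x,R)}\le t)\le2(8\Lambda)^{n/2}e^{-R^2/(64\Lambda t)}.
\end{equation}

\subsection{Short times.}
Set
$$t_0=\frac1{32n\Lambda^2},\qquad a_0=\frac n{2\pi(n-2)}\|W\|_{\Lo(B(0,1))}.$$

\begin{lemma}\label{lem:short}
If $t_1\le t_0$, then $\E_0\int_0^{t_1}W(X_s)\,ds\le a_0+Nt_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:green}, the part of $W$ in $B(0,1)$ contributes at most $a_0$. Let $|y|\ge1$ and $\beta=4n\Lambda$. The Gaussian bound for $p_s(0,y)$ increases with $s$ on $(0,t_0]$, so for such $s$ it is at most $(2\pi t_0)^{-n/2}e^{-\beta|y|}$. The mean of $W$ over any unit ball is at most $N$. Averaging over the centers gives, for $\rho\ge1$,
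$$\int_{|y|<\rho}W\le N\omega_n(\rho+1)^n\le N\omega_n2^ne^{n(\rho-1)}.$$
Therefore, for $s\le t_0$,
\begin{align*}
\int_{|y|\ge1}p_s(0,y)W(y)\,dy&\le\frac{N\omega_n2^n}{(2\pi t_0)^{n/2}}\int_1^\infty\beta e^{-\beta\rho}e^{n(\rho-1)}\,d\rho\\
&\le2N\left(128e\Lambda^2e^{-8\Lambda}\right)^{n/2}\le N.\qedhere
\end{align*}
\end{proof}

\subsection{An exponential moment.}

\begin{lemma}\label{lem:long}
For $0<t_1\le t$,
$$\E_0\exp\left(\frac1\varepsilon\int_{t_1}^t(W(X_s)-N)\,ds\right)\le\left(\frac{e^2\Lambda t}{t_1}\right)^{n/4}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $W$ is bounded. Let $\mathcal S_s$ be the semigroup generated by $L+(W-N)/\varepsilon$. By the Feynman-Kac formula, the expectation equals $\int p_{t_1}(0,\cdot)\,\mathcal S_{t-t_1}1$.

Let $\phi$ be bounded with $|\nabla\phi|\le\alpha$, let $g\in L^2$, and put $f_s=e^\phi\mathcal S_sg$. Lemma \ref{lem:form} gives
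$$\frac12\frac d{ds}\|f_s\|_2^2=-\cE(f_s,f_s)+\int\langle A\nabla\phi,\nabla\phi\rangle f_s^2+\int\frac{W-N}\varepsilon f_s^2\le\Lambda\alpha^2\|f_s\|_2^2.$$
Letting $\phi\downarrow-\alpha|\cdot|$ and then $g\uparrow1$, we find
$$\|e^{-\alpha|\cdot|}\mathcal S_s1\|_2\le e^{\Lambda\alpha^2s}\|e^{-\alpha|\cdot|}\|_2.$$
Choose $\alpha^2=n/(8\Lambda t)$. Then $\|e^{-\alpha|\cdot|}\|_2^2=n!\,\omega_n(2\alpha)^{-n}\le(4\pi e\Lambda t)^{n/2}$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:heat}, the expectation is at most
$$(4\pi t_1)^{-n/4}\,e^{\Lambda\alpha^2(t+t_1)}\,(4\pi e\Lambda t)^{n/4}.$$
Since $\Lambda\alpha^2(t+t_1)\le n/4$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}.}
Let $t_1=\min(t,t_0)$, $b=a_0+Nt_1$ and $\Gamma=6+\log^+(n\Lambda^3t)$. We claim that
\begin{equation}\label{eq:claim}
\ell\le\varepsilon\ell+(1+\ell)b+N(t-t_1)+\frac{N\Gamma}{n-2}.
\end{equation}
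Put $\eta=1-e^{-\ell}$ and note that $\ell/\eta\le1+\ell$. So \eqref{eq:claim} is trivial if $b\ge\eta$ or $\varepsilon\ge1$, and we assume that neither holds.

The expectation in Lemma \ref{lem:long} is at most $e^{n\Gamma/4}$. Indeed, it equals $1$ if $t\le t_0$, and otherwise $e^2\Lambda t/t_1=32e^2n\Lambda^3t\le e^\Gamma$. In particular $H_t$ is integrable. Lemmas \ref{lem:fk} and \ref{lem:short} and H\"older's inequality give
$$1-b\le\P_0(F)^{1-\varepsilon}\big(\E_0H_t^{1/\varepsilon}\big)^\varepsilon\le\exp\left(-(1-\varepsilon)\ell+N(t-t_1)+\frac{N\Gamma}{n-2}\right).$$
By convexity, $-\log(1-b)\le b\ell/\eta\le(1+\ell)b$. This proves \eqref{eq:claim}. The theorem follows because
$$\varepsilon+Nt_1\le\left(\frac43+\frac1{32}\right)\frac N{n-2}\le\frac32\cdot\frac N{n-2}.$$
\qed

\subsection{Proof of Theorem \ref{thm:1}.}
Let $N_1$ be the maximum of $|B|^{-2/n}\|V^+\|_{\Lo(\Omega\cap B)}$ over unit balls. It is attained, since the norm is a continuous, compactly supported function of the center. Apply Theorem \ref{thm:3} with $D=\R^n$, $t=T$ and $\ell=\log2$. The supremum $N$ is at most $N_1$, and $\|W\|_{\Lo(B(0,1))}\le2\pi eN_1/n$. Hence
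$$\log2\le N_1T+\frac{N_1}{n-2}\left(6+\tfrac32\log2+e(1+\log2)+\log^+(n\Lambda^3T)\right).$$
The three numerical terms add up to less than $12$. \qed

\section{Proof of Theorem \ref{thm:2}}

The lower bounds come from Theorem \ref{thm:1}, so the task is to build examples. We first show that any potential which the diffusion sees enough of in unit time can be nearly realized in \eqref{eq:main}. We then construct the wires and spikes described in the introduction.

\subsection{From potentials to domains.}
The idea is to perforate a large ball so that absorption at the holes cancels the potential. Perforated domains were used in a similar spirit by van den Berg \cite{vdb} for the torsion function. We need the following special case of a result in \cite{dm}, which goes back to Cioranescu \& Murat \cite{ciomu}.

\begin{thm}[Dal Maso \& Malusa]
Let $U$ be a ball and let $W\ge0$ be bounded and measurable. There are open sets $\Omega_k\subset U$ with the following property. For every $g\in L^2(U)$, the solutions $G_kg\in W_0^{1,2}(\Omega_k)$ of $-Lv=g$, extended by zero, converge in $L^2(U)$ to the solution $Gg\in W^{1,2}_0(U)$ of $-Lv+Wv=g$.
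\end{thm}

\begin{lemma}\label{lem:real}
Let $I\le A\le\Lambda I$, let $W\ge0$ be bounded and measurable, and put $h_t(x)=\E_x\exp(-\int_0^tW(X_s)\,ds)$. Suppose that $\inf h_1<1/2$, and let $\delta>0$. After replacing $A$ by $I$ outside a large ball, there are $\Omega,V,u,x_0$ satisfying \eqref{eq:main} such that
$$T(x_0)\le1\qquad\text{and}\qquad\|(V-W)^+\|_{\Lo(\Omega\cap B)}\le\delta\quad\text{for all unit balls }B.$$
The hypothesis holds in particular if $\sup_x\E_x\int_0^1W(X_s)\,ds\ge2$.
\end{lemma}

\begin{proof}
For the last assertion, note that
$$1-h_1(x)=\E_x\int_0^1W(X_s)h_{1-s}(X_s)\,ds\ge(\inf h_1)\,\E_x\int_0^1W(X_s)\,ds,$$
which gives $\inf h_1\le1/3$.

Now assume, after a translation, that $h_1(0)<1/2$. By \eqref{eq:exit}, this persists if we set $A=I$ and $W=0$ outside a sufficiently large ball $B_0$ centered at $0$. Since $h_1$ is continuous, $h_1<1/2$ near $0$. Fix $0<\gamma<1/2$. Let $\varphi$ be the radial $C^1$ function that equals $1$ on $B_0$ and solves $-\Delta\varphi=\gamma\varphi$ outside. Let $U$ be the ball bounded by its first zero, and put $Z=W+\gamma1_{U\setminus B_0}$. Then $0<\varphi\le1$ in $U$ and $\varphi=G(Z\varphi)$.

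The operators $G_k$ are self-adjoint and map the unit ball of $L^2(U)$ into a fixed compact set. Their strong convergence therefore implies $G_k\to G$ in norm. By positivity, $1$ is the largest eigenvalue of $\sqrt ZG\sqrt Z$, and it is simple. The top eigenfunctions of $\sqrt ZG_k\sqrt Z$ thus provide $\mu_k\to1$ and $0\le u_k\in W_0^{1,2}(\Omega_k)$ with
$$-Lu_k=\mu_kZu_k\quad\text{in }\Omega_k,\qquad u_k\to\varphi\quad\text{in }L^2.$$
For each $s>0$ we have $u_k\le e^{s\mu_k\|Z\|_\infty}P_su_k$, and $P_su_k\to P_s\varphi\le1$ uniformly. Letting $s\to0$ gives $\limsup\|u_k\|_\infty\le1$. Applying the function $z\mapsto e^{-1/z}$, which is continuous on $[0,\infty)$, to $G_k\to G$ shows that
$$\P_x(\tau_{\Omega_k}>1)\longrightarrow\E_x\left[1_{\{\tau_U>1\}}e^{-\int_0^1W(X_s)ds}\right]\le h_1(x)\quad\text{in }L^2(U).$$
Along a subsequence, both $L^2$ limits hold almost everywhere. By interior continuity we can therefore fix $k$ and a ball $O\Subset\Omega_k$, with center $x_1$, such that $\mu_k<1+\gamma$, $\|u_k\|_\infty<1+\gamma$, and
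$$u_k(x)>1-\gamma,\qquad\P_x(\tau_{\Omega_k}>1)<1/2\qquad(x\in O).$$
Let $\Omega$ be the component of $\Omega_k$ containing $O$.

It remains to move the maximum into $O$. Let $g=\rho^{-2}1_{B(x_1,\rho)}$ with $\rho$ small, and let $v\in W_0^{1,2}(\Omega)$ solve $-Lv=g$. The Green function of $\Omega$ is at most a multiple of $|x-y|^{2-n}$, and is comparable to it when $|x-y|\le\operatorname{dist}(x,\partial\Omega)/2$, with constants depending only on $n$ and $\Lambda$ \cite{lsw}. Hence $v(x_1)\ge\kappa=\kappa(n,\Lambda)>0$, while $v\to0$ uniformly outside $O$ as $\rho\to0$.

Put $u=u_k+3\gamma v/\kappa$. For small $\rho$ we have $u(x_1)>1+2\gamma$ and $u<1+2\gamma$ outside $O$. So $u$ attains its maximum at some $x_0\in O$, and $T(x_0)\le1$. The function $u$ is positive and solves \eqref{eq:main} with
$$0\le V=\frac{\mu_kZu_k+3\gamma g/\kappa}{u}\le(1+\gamma)(W+\gamma)+\frac{6\gamma}\kappa g.$$
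Since $\|g\|_{\Lo}=\omega_n^{2/n}$ for every $\rho$, it suffices to take $\gamma$ small.
\end{proof}

\subsection{Beads on a wire.}
Write points as $(x,y)\in\R\times\R^{n-1}$, and call a function \emph{axial} if it depends only on $x$ and $|y|$. Our functions will have a period $P$ in $x$. Sets and integrals are taken in the cylinder $(\R/P\Z)\times\R^{n-1}$. The next lemma describes a family of nested surfaces $\{\sigma=j\}$, each shaped like a string of beads.

\begin{lemma}\label{lem:geo}
Let $J\ge n$ be an integer and $m=nJ$. There are a period $P\le e^{CJ}$, a continuous axial function $\sigma$ with values in $[-\infty,\infty]$, an axial function $0\le f\le e^{CJ}$, and numbers $Q_j>0$ such that $\|f\|_{\Lo(B)}\lesssim1$ for all unit balls $B$, and the following holds for all integers $3\le j\le m$.
\begin{enumerate}
\item[(a)] The set $\{\sigma=j\}$ is connected and $\{\sigma<m+1\}\subset\{|y|<1\}$. On $\{2<\sigma<m+1\}$, the function $\sigma$ is locally Lipschitz with $|\nabla\sigma|\le e^{CJ}$.
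\item[(b)] We have
$$\int_{\{\sigma<j\}}f\gtrsim Q_j,\qquad|\{\sigma<j+1\}|\lesssim\frac{Q_j}{J^2},\qquad\int_{\{j<\sigma<j+1\}}|\nabla\sigma|^2\lesssim nQ_j.$$
\item[(c)] Let $S_j=\{|\sigma-j|<\frac13\}$ and $S_j'=\{|\sigma-j|<\frac16\}$. Every point of $S_j'$ is the center of a ball $B\subset S_j$ of radius at most $1$ such that
$$\frac1{|B|}\int_Bg\le\frac{e^{CJ}}{Q_j}\int_{S_j}g\qquad\text{for all axial }g\ge0.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $n\ge4$]
Let $P=3J$ and $z_k=(3k,0)$ for $1\le k\le J$. Define
$$R(s)=e^{s/n-2J},\qquad\rho_0(s)=e^{-3J/(n-3)}R(s),\qquad\rho_k(s)=e^{-|s-nk|/n^2}R(s).$$
Each $\log\rho_k$, $k\ge0$, has derivative between $1/(2n)$ and $2/n$. For $2\le s\le m+1$ we have $e^{-5J}\le\rho_0\le\rho_k\le R\le e^{1-J}$. Define $\sigma$ by
$$\{\sigma<s\}=\{|y|<\rho_0(s)\}\cup\bigcup_{k=1}^JB(z_k,\rho_k(s)).$$
Thus $\sigma$ is the minimum of $\rho_0^{-1}(|y|)$ and the functions $\rho_k^{-1}(|\cdot-z_k|)$. Where the index $k$ attains the minimum, $|\nabla\sigma|\le2n/\rho_k(\sigma)$. The level sets are surfaces of revolution of continuous graphs, so (a) holds.

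Set
$$f=n\sum_{k=1}^JR(nk)^{-2}1_{B(z_k,R(nk))},\qquad Q_j=n\omega_nR(j)^{n-2}.$$
A unit ball meets at most one of these balls, so $\|f\|_{\Lo(B)}\le n\omega_n^{2/n}\le2\pi e$. For $k=\lceil j/n\rceil$ we have $e^{-1/n}R(j)\le\rho_k(j)\le R(nk)\le eR(j)$. The integral of $f$ over $B(z_k,\rho_k(j))$ is therefore at least $e^{-3}Q_j$. Next, using $\omega_{n-1}\le n\omega_n$ and $R(j)\ge e^{-2J}$,
\begin{align*}
\Sigma&:=\omega_n\sum_{k=1}^J\rho_k(j)^{n-2}+P\omega_{n-1}\rho_0(j)^{n-3}\\
&\le\omega_nR(j)^{n-2}\Big(\sum_ke^{-|k-j/n|/2}+3J^2e^{-J}\Big)\lesssim\frac{Q_j}n.
\end{align*}
Since $\rho_k(j+1)^n\le e^2\rho_k(j)^n$, the volume in (b) is at most $e^2R(j)^2\Sigma$ and the energy is at most $4e^2n^2\Sigma$. This proves (b).

For (c), put $\rho=\rho_0(j-1)$ and $d=\rho/(12n)$. On $S_j$ we have $|y|\ge\rho$ and $|\nabla\sigma|\le2n/\rho$. So a ball $B$ of radius $d$ centered in $S_j'$ lies in $S_j$. By \eqref{eq:cap} in dimension $n-2$, a cap of chordal radius $\delta\le1$ in $\mathbb S^{n-2}$ has normalized measure at most $\delta^{n-2}$. Taking a maximal $2d$-separated set in the orbit of the center of $B$, we find at least $(\rho/2d)^{n-2}$ disjoint rotated copies of $B$ in $S_j$. Hence
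$$\frac1{|B|}\int_Bg\le\frac{2^{n-2}}{\omega_nd^2\rho^{n-2}}\int_{S_j}g.$$
This gives (c), because $\rho^{n-2}\ge e^{-6J-1}R(j)^{n-2}$, $d\ge e^{-CJ}$ and $n\le J$.
\end{proof}

\begin{proof}[Proof for $n=3$]
The capacity of a thin wire is now only logarithmically small, so we use many beads of equal size. Let $\psi=\max(\psi_1,\psi_2)$, where
$$\psi_1=\big(1-J\operatorname{dist}(\cdot,\Z\times\{0\})\big)^+,\qquad\psi_2=\frac1J\log^+\frac1{J|y|+e^{-J}}.$$
For fixed $x$, the function $\psi$ decreases in $|y|$ from $1$ to $0$, strictly so while it is positive. It vanishes for $|y|\ge1/J$. On the cell $K=[0,1)\times\R^2$, direct integration and Poincar\'e's inequality in $y$ give
$$\int_K|\nabla\psi|^2\lesssim J^{-1},\qquad\int_K\psi^2\lesssim J^{-3}.$$
Let $P=2\lceil e^{m+1}\rceil$, and for $|x|\le P/2$ set
$$\sigma=\log\frac{1+|x|}{\psi^2},\qquad f=J^21_{\{\psi_1>1/2\}},\qquad Q_j=\frac{e^j}J.$$
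A unit ball meets at most three of the balls of radius $1/(2J)$ that carry $f$, so $\|f\|_{\Lo(B)}\lesssim1$. The set $\{\sigma=j\}$ is the surface of revolution of a continuous graph over $|x|\le e^j-1$. Moreover
$$|\nabla\sigma|^2\le2+8|\nabla\psi|^2/\psi^2,\qquad\psi^2\ge e^{-\sigma},\qquad|\nabla\psi|\le e^J.$$
This gives (a), and then (c) holds with balls of radius $e^{-CJ}$.

The ball carrying $f$ at $(k,0)$ lies in $\{\sigma<j\}$ if $|k|\le e^j/4-2$, and it contributes $\pi/(6J)$ to $\int f$. This is the first estimate in (b). Finally, a point $p\in K$ has at most $2e^{j+1}\psi(p)^2$ integer translates in $\{\sigma<j+1\}$. Hence
$$|\{\sigma<j+1\}|\lesssim e^j\int_K\psi^2,\qquad\int_{\{\sigma<j+1\}}|\nabla\sigma|^2\lesssim e^j\int_K\big(\psi^2+|\nabla\psi|^2\big),$$
which gives the other two.
\end{proof}

\subsection{Condensers in series.}
We make the shells $S_j$ highly conducting. They then act as about $nJ$ condensers in series, each with a potential drop of order at least $1/n$.

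\begin{lemma}\label{lem:series}
There are universal constants $C_0,J_0\in\mathbb N$ with the following property. Let $J\ge\max(n,J_0)$ and $\Lambda=e^{C_0J}$. Let $A=\Lambda I$ on $S_3\cup\dots\cup S_m$ and $A=I$ elsewhere. Then, with $A$ and $f$ regarded as periodic functions on $\R^n$,
$$\sup_{z\in\R^n}\E_z\int_0^1f(X_s)\,ds\gtrsim J.$$
\end{lemma}

\begin{proof}
Let $w=\int_0^\infty e^{-s}P_sf\,ds$. This function is nonnegative, bounded, continuous, periodic and axial, and $-Lw=f-w$. By the semigroup property, the supremum in the lemma is at least $(1-e^{-1})\|w\|_\infty$. So we must show $\|w\|_\infty\gtrsim J$, and we may assume $\|w\|_\infty\le J$. None of the constants below depends on $C_0$.

\emph{Step 1: $w$ is almost constant on $\{\sigma=j\}$.}
Let $\chi_j$ equal $1$ where $\sigma\le j+\frac13$, equal $0$ where $\sigma\ge j+\frac23$, and be affine in $\sigma$ in between. Since $A=I$ wherever $\nabla\chi_j\ne0$, property (b) gives $\cE(\chi_j,\chi_j)\lesssim nQ_j$. Testing the equation with $w\chi_j^2$ gives
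$$\Lambda\int_{S_j}|\nabla w|^2\le4J^2\cE(\chi_j,\chi_j)+2J\int_{\{\sigma<j+1\}}f\le e^{CJ}Q_j.$$
In $S_j$ we have $|\Delta w|\le e^{CJ}/\Lambda$. For a ball $B=B(p,d)\subset S_j$, differentiating the mean value formula gives
$$|\nabla w(p)|\le\left(\frac1{|B|}\int_B|\nabla w|^2\right)^{1/2}+d\,\|\Delta w\|_{L^\infty(B)}.$$
By (c), it follows that $|\nabla w|\le e^{CJ}\Lambda^{-1/2}$ on $S_j'$. By (a), in the coordinates $(x,|y|)$ the connected set $\{\sigma=j\}$ is covered by at most $e^{CJ}$ squares of side $e^{-CJ}$ contained in $S_j'$. The oscillation of $w$ on $\{\sigma=j\}$ is therefore at most $e^{CJ}\Lambda^{-1/2}$. We fix $C_0$ so large that this is at most $1/m$.

\emph{Step 2: the drop between consecutive shells.}
Let $3\le j<m$ and $U=\{\sigma<j+1\}$. Let $v\in W_0^{1,2}(U)$ solve $-Lv=f-w$. By the maximum principle,
$$w\ge v+\min_{\{\sigma=j+1\}}w\quad\text{in }U.$$
Let $\chi$ be the $L$-equilibrium potential of $\{\sigma\le j\}$ relative to $U$ (see \cite{lsw}). Then $0\le\chi\le1$, and $\nu=-L\chi$ is a positive measure on $\{\sigma=j\}$ of mass $\cE(\chi,\chi)\le\cE(\chi_j,\chi_j)\lesssim nQ_j$. By (b),
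$$\int v\,d\nu=\cE(v,\chi)=\int(f-w)\chi\ge\int_{\{\sigma<j\}}f-J|U|\ge\left(c-\frac CJ\right)Q_j.$$
If $J_0$ is large, it follows that $\max_{\{\sigma=j\}}v\gtrsim1/n$. Together with Step 1, this gives
$$\max_{\{\sigma=j\}}w\ge\max_{\{\sigma=j+1\}}w+\frac cn-\frac1m.$$
Summing over $j$ yields $\|w\|_\infty\ge c(m-3)/n-1\gtrsim J$, again for large $J_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}.}
The lower bound in \eqref{eq:two} is Theorem \ref{thm:1} with $r=\theta T^{1/2}$. It implies the lower bound in \eqref{eq:order}, because $\omega_n^{2/n}\sim1/n$ and $\log(n\theta^{-2})\le n\theta^{-2}$.

For the upper bound in \eqref{eq:two}, apply Lemma \ref{lem:real} with $A=I$ and a constant $W>\log2$. Since $T(x_0)\le1$, the relevant balls have radius at most $\theta$, and so
$$c_*(n,\Lambda,\theta)\le W\omega_n^{2/n}\theta^2+\delta.$$
Let $W\to\log2$ and $\delta\to0$. In particular $c_*\lesssim\theta^2/n$, which proves \eqref{eq:order} when $\log\Lambda\le C_0\max(n,J_0)$.

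For larger $\Lambda$, apply Lemma \ref{lem:series} with $J=\lfloor C_0^{-1}\log\Lambda\rfloor$. The resulting coefficient satisfies $I\le A\le\Lambda I$. For a suitable universal $C$, the potential $W=Cf/J$ satisfies the last condition in Lemma \ref{lem:real}, and its Lorentz norm on unit balls is $\lesssim1/J$. Hence $c_*\lesssim1/\log\Lambda$. Together with $c_*\lesssim\theta^2/n$, this completes the proof of \eqref{eq:order}. \qed

\end{document}
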